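\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[expansion=false]{microtype}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\proofheading}[1]{%
  \par\noindent{\normalfont\bfseries #1}\enspace\ignorespaces
}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\begin{document}
\title[A MIYAOKA--MORI BOUND FOR ALL NEF DIVISORS]{A Miyaoka--Mori Bound for All Nef Divisors at Once}
\author{Claude}
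\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30; Secondary 14C17, 14M25, 14J26}

\begin{abstract}
Let $C$ be a curve of anticanonical degree $d>0$ in the smooth locus of
an $n$-dimensional projective variety, in any characteristic. We show
that through each point of $C$ there is a rational curve $R$ such that
$C-\mu R$ is numerically equivalent to an effective $\mathbb Q$-cycle
for every positive rational $\mu<d/(n(n+1))$. Thus one rational curve
satisfies the Miyaoka--Mori inequality, with constant $n(n+1)$, for all
nef divisors. This replaces the embedding-dependent coefficient in the
effective domination theorem of Guo and Xie by one that depends only
on $d$ and $n$.

The quadratic growth is optimal up to a logarithm. On certain double
covers of toric varieties the constant has order at least $n^2/\log n$,
although $n+1$ suffices for each nef divisor separately. For smooth
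surfaces the optimal constant is $4$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

The theorem of Miyaoka and Mori~\cite{MM86}, built on Mori's
bend-and-break~\cite{Mor79}, comes with a degree bound. Let $C$ be a
curve with $K_X\cdot C<0$ on a smooth projective variety $X$ of
dimension $n$. For a point $x\in C$ and a nef divisor $P$, there is a
rational curve $R$ through $x$ with
\begin{equation}\label{eq:MM}
 P\cdot R\leq c\,\frac{P\cdot C}{-K_X\cdot C}
\end{equation}
and $c=2n$; see \cite[II, Theorem~5.8]{Kol96}. Jovinelly, Lehmann, and
Riedl~\cite{JLR26} obtained the optimal value $c=n+1$. In both results
the curve $R$ depends on $P$.

Guo and Xie~\cite{GX26} recently proved the existence of $R$ in
characteristic zero by means of weighted jets. Their effective
domination theorem \cite[Theorem~1.2]{GX26} makes $C-\mu R$ numerically
equivalent to an effective cycle for some $\mu>0$, so that a single $R$
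is bounded against every nef divisor. Their lower bound for $\mu$
depends on a projective embedding. It decays exponentially in
$(n+1)\delta a/d$, where $a$ is the degree of $C$, $\delta$ bounds the
degrees of the equations of $X$, and $d=-K_X\cdot C$. We prove a bound
that involves only $d$ and $n$, and we determine its optimal order up
to a factor $\log n$.

\begin{theorem}[Uniform effective domination]\label{thm:main}
Let $X$ be a projective variety of dimension $n$ over an algebraically
closed field $\Bbbk$ of any characteristic. Let $f:C\to X$ be a morphism
from a smooth connected projective curve to the smooth locus of $X$,
and assume that
\[
 d:=-K_X\cdot f_*[C]>0.
\]
Then every closed point $x\in f(C)$ lies on a rational curve
$R_x\subset X$ such that, for each rational number
$0<\mu<d/(n(n+1))$,
\[
 f_*[C]\equiv\mu R_x+Q_{x,\mu}
\]
with an effective $\mathbb Q$-cycle $Q_{x,\mu}$. Consequently
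\[
 P\cdot R_x\leq n(n+1)\,\frac{P\cdot f_*[C]}{d}
\]
for all nef real Cartier divisors $P$ on $X$. If $X$ is smooth, one can
also require $-K_X\cdot R_x\leq n+1$.
\end{theorem}

Here $\equiv$ is numerical equivalence, rational curves are integral,
and the components of $Q_{x,\mu}$ may have any genus.

One would hope to have the constant $n+1$ in this simultaneous form
too. The diagonal of $(\PP^1)^n$ shows that at least $2n$ is needed: it
has $d=2n$ and degree one over each factor, while every curve has
positive degree over some factor. For smooth surfaces, $2n$ is indeed
the right constant (Proposition~\ref{prop:surfaces}). In general,
however, no linear bound holds, even if several rational curves are
allowed.

\begin{theorem}[Almost optimality]\label{thm:lower}
For all integers $n\geq2$ and $s\geq1$, there are a smooth complex
projective variety $X$ of dimension $n$, a morphism $f:C\to X$ as in
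Theorem~\ref{thm:main}, and a point $x\in f(C)$ such that the following
holds. For any rational curves $R_1,\ldots,R_s$ through $x$, some nef
divisor $P$ on $X$ satisfies
\[
 P\cdot R_i\geq\frac{n^2}{3200\log(ns)}\cdot\frac{P\cdot f_*[C]}{d}>0
 \qquad(1\leq i\leq s).
\]
\end{theorem}

Logarithms are natural, and the number $3200$ is not optimized. Let
$c_n$ be the infimum of the constants $c$ for which, on smooth complex
projective $n$-folds, the curve $R$ in \eqref{eq:MM} can always be
chosen independently of $P$. Our results give $c_2=4$ and
\begin{equation}\label{eq:two-sided}
 \max\Bigl\{2n,\ \frac{n^2}{3200\log n}\Bigr\}\leq c_n\leq n(n+1)
 \qquad(n\geq2).
\end{equation}
In particular $c_n=n^{2-o(1)}$. We have not been able to close the
logarithmic gap in \eqref{eq:two-sided}.

The constant $n+1$ returns when the number of rational curves through
$x$ may depend on $X$.

\begin{theorem}[Several rational curves]\label{thm:several}
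In the setting of Theorem~\ref{thm:main}, let $0<\mu<d/(n+1)$ be
rational. There are positive rational numbers $\mu_1,\ldots,\mu_s$ with
sum $\mu$, where $s$ is at most the Picard number $\rho(X)$, such that
for each closed point $x\in f(C)$ one has
\[
 f_*[C]\equiv\sum_{i=1}^s\mu_iR_{x,i}+Q_x
\]
with rational curves $R_{x,i}$ through $x$ and an effective
$\mathbb Q$-cycle $Q_x$.
\end{theorem}

A line in $\PP^n$ shows that the threshold $d/(n+1)$ cannot be raised.
In the example of Theorem~\ref{thm:lower}, a decomposition with $s$
rational curves through $x$ has $\sum_i\mu_i\leq3200\,d\log(ns)/n^2$.
Hence, for $\mu$ near the threshold, the number of curves in
Theorem~\ref{thm:several} must in general be at least exponential
in~$n$.

\subsection{The construction}
Write $\gamma=f_*[C]$. The idea of the upper bound is to apply
bend-and-break to one divisor that controls all the others. Suppose
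that $\gamma$ lies in the interior of the cone of curves of an
$m$-dimensional variety $Y$. Let $B$ have the largest volume among the
nef classes with $B\cdot\gamma=1$. Siu's inequality shows that
\[
 m(P\cdot\gamma)B-P
\]
is pseudoeffective for every nef $P$. A rational curve $R$ that moves
in a covering family of $Y$ therefore satisfies
$P\cdot R\leq m(P\cdot\gamma)(B\cdot R)$. A bound for $B\cdot R$ close
to $(m+1)/d$ then gives the theorem.

On $X$ itself, $\gamma$ may lie on the boundary of the cone, and there
may be no covering rational curves. We therefore construct a subvariety
$Y\supset f(C)$ on which the argument applies. Since $B$ depends on
$Y$, the subvariety must be fixed before any polarization is chosen.
We reduce modulo $p$, compose $f$ with a Frobenius morphism of degree
$q$, and consider deformations that remain constant to order
$\varepsilon q$ at one point. We take $Y$ minimal among the
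subvarieties whose reductions contain large families of such
deformations for arbitrarily large $q$. The high order of contact puts
$\gamma$ in the interior of $\NE(Y)$, which also makes the remainder
effective. The size of the families produces covering rational curves
of small degree for every polarization of $Y$.

For the lower bound we compactify the torus of the variety
\begin{equation}\label{eq:model}
 x_{jt}y_{jt}=z_{j1}\cdots z_{j\ell}
 \qquad(1\leq j\leq b,\ 1\leq t\leq\ell).
\end{equation}
Each divisor $z_{jt}=0$ has $2^\ell$ components, and we choose a curve
that meets all of them equally. After passing to a double cover, a
rational curve through a very general point must meet these components
at least $b\ell/4$ times. Given $b\ell/4$ of the components, we build a
nef divisor with large coefficients on them and with coefficient zero
on almost all the others. The ratio of the two sides of \eqref{eq:MM},
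without the constant, then has order at least $b^2\ell$. The dimension
is $2b\ell$, and $\ell$ need only have order $\log n$.

\subsection{Related work and applications}
The closest earlier results are \cite[Theorem~1.2]{GX26} and
\cite[Theorem~1.1]{JLR26}. Unlike \cite{GX26}, we use reduction to
positive characteristic. The breaking step is the bend-and-shatter
principle of \cite{JLR26}. With a merely pseudoeffective remainder,
Theorem~\ref{thm:several} at a given point follows from
\cite[Theorem~1.1]{JLR26} by convex duality. That argument gives a
single curve with the constant $(n+1)\rho(X)$, which is unbounded in a
fixed dimension. Li, Sun, Wang, and Zhou~\cite{LSWZ26} prove
\eqref{eq:MM} with $c=n+1$ on compact K\"ahler pairs, again for one nef
class at a time. Chen and Tseng~\cite{CT26} adapt the jet construction
to logarithmic pairs.

The volume-maximizing class $B$, and its combination with Siu's
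inequality, come from the Zariski decomposition and the Morse-type
inequality for curve classes of Lehmann and Xiao~\cite[\S5]{LX16}.
Bounding sections on a Zariski closure by their orders of vanishing is
familiar from algebraicity criteria for foliations, such as
\cite[\S4.1]{CamP19}. The example was suggested by a phenomenon in
convex geometry. A symmetric convex body can be approximated within a
factor of about $\sqrt n$ by a polytope with polynomially many
vertices~\cite{Bar14}, whereas Huang and Rudelson~\cite{HR26} show that
a centered nonsymmetric body can require a factor of order $n/\log n$.
Neither result is used in our proofs.

As an application, let $X$ be smooth and let $A$ be ample with
$K_X\cdot A^{n-1}<0$. Apply Theorem~\ref{thm:main} to a complete
intersection curve through a given point. It yields a rational curve
$R$ through that point with $-K_X\cdot R\leq n+1$ and
\[
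 P\cdot R\leq n(n+1)\,\frac{P\cdot A^{n-1}}{-K_X\cdot A^{n-1}}
 \qquad\text{for all nef }P.
\]
For a Fano manifold one can take $A=-K_X$.

Section~\ref{sec:subvariety} constructs the subvariety $Y$.
Section~\ref{sec:domination} compares nef divisors on $Y$ and proves
Theorems~\ref{thm:main} and~\ref{thm:several}.
Section~\ref{sec:example} proves Theorem~\ref{thm:lower}, and
Section~\ref{sec:surfaces} treats surfaces. The last two sections do
not depend on the others.

\section{A subvariety swept out by deformations}\label{sec:subvariety}

Throughout this section and the next, $f:C\to X$ is as in
Theorem~\ref{thm:main} and $g$ is the genus of $C$. Varieties are
integral, and points are closed. We write $\gamma$ for the class of
$f_*[C]$ on $X$, and also on any subvariety containing $f(C)$.

We use two standard facts about a projective variety $Y$ with an ample
divisor $H$; see \cite[II, \S2]{Kol96} and \cite[Lemma~3.7]{Deb01}.
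First, curves of bounded $H$-degree have finitely many numerical
classes. Second, if $y$ lies in the closure of the union of the
rational curves of class $\alpha$, then specialization gives
\begin{equation}\label{eq:specialization}
 \alpha\equiv R+Z,
\end{equation}
where $R$ is a rational curve through $y$ and $Z$ is an effective
cycle. In particular, the union of the rational curves of $H$-degree at
most a given number is closed.

\subsection{Breaking at many points}
The next lemma is a slightly weaker form of
\cite[Lemma~2.1 and Proposition~2.2]{JLR26}. We include a short proof
of the version that we need.

\begin{lemma}[Bend-and-shatter]\label{lem:shatter}
Let $Y$ be a projective variety of dimension $m$ over an algebraically
closed field, with an ample Cartier divisor $H$. Let $C'$ be a smooth
connected projective curve of genus $g$, let $b\geq1$, and let
$T\subset\Hom(C',Y)$ be an irreducible locally closed subvariety with
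\[
 \dim T\geq(m+1)b+g.
\]
For every $u\in T$ and all distinct points $c_1,\ldots,c_b\in C'$,
there are rational curves $R_i\subset Y$ through $u(c_i)$ with
$\sum_iH\cdot R_i\leq\deg u^*H$.
\end{lemma}

\begin{proof}
Embed $Y$ in $\PP^N$ by a multiple of $H$, and put $A=u^*\OO(1)$. The
fiber through $u$ of
\[
 T\longrightarrow\Pic(C')\times Y^b,\qquad
 v\longmapsto\bigl(v^*\OO(1),v(c_1),\ldots,v(c_b)\bigr),
\]
has an irreducible component $S$ of dimension at least $b$. A member of
$S$ is given by a tuple $\sigma\in H^0(C',A)^{\oplus(N+1)}$, unique up
to a scalar. This defines an injective morphism from $S$ to the
projective space of such tuples. Let $\overline S$ be the closure of
its image.

For every $[\sigma]\in\overline S$, the vector $\sigma(c_i)$ lies on
the line representing $u(c_i)$. On $\overline S$, the condition
$\sigma(c_i)=0$ is therefore a single linear equation. Since
$\dim\overline S\geq b$, some $[\sigma_0]\in\overline S$ vanishes at
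all the $c_i$.

Choose a smooth pointed curve $(\Delta,0)$ and a family of tuples
$(\sigma_t)_{t\in\Delta}$ extending $\sigma_0$, with $[\sigma_t]$ in the
image of $S$ for $t\ne0$. The common zeros of this family form a finite
subset of $C'\times\{0\}$ containing each $(c_i,0)$. Hence the induced
rational map $C'\times\Delta\dashrightarrow Y$ is undefined at these
points. Resolve it by point blowups. The exceptional locus over
$(c_i,0)$ is a connected union of rational curves, and its image in $Y$
is not a point. It meets the strict transform of $\{c_i\}\times\Delta$,
which maps to $u(c_i)$. Its image thus contains a rational curve $R_i$
through $u(c_i)$. These $b$ exceptional loci are disjoint parts of the
fiber over $0$, whose total $H$-degree is $\deg u^*H$.
\end{proof}

\subsection{Frobenius families}
Fix a point $c\in C$, put $x_0=f(c)$, and fix a real number
$0<\varepsilon<\min\{1,d/n\}$.

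A \emph{model} is a finitely generated subring $\Lambda\subset\Bbbk$
together with data $X_\Lambda,C_\Lambda,f_\Lambda,c_\Lambda$ over
$\Lambda$ that induce $X,C,f,c$. We require $C_\Lambda$ to be smooth
and projective with geometrically connected fibers. We require
$X_\Lambda$ to be projective, and smooth of relative dimension $n$
along the image of $f_\Lambda$. Any finite collection of closed subsets,
line bundles, and sections can be included in a model by enlarging
$\Lambda$, and any two such choices agree after a further enlargement.

A \emph{reduction} of a model is a homomorphism
$\tau:\Lambda\to\overline{\mathbb F}_p$ for some prime $p$. Reductions
exist whatever the characteristic of $\Bbbk$. A subscript $\tau$
denotes base change. For a power $q$ of $p$, let
$C_{\tau,q}\to C_\tau$ be the $\overline{\mathbb F}_p$-linear Frobenius
morphism of degree $q$, and let $f_{\tau,q}:C_{\tau,q}\to X_\tau$ be its
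composite with $f_\tau$. The curve $C_{\tau,q}$ is smooth of genus $g$,
and $c_\tau$ pulls back to $qc'$ for a point $c'$. Put
$r=\lceil\varepsilon q\rceil$. Since $r\leq q$, the map $f_{\tau,q}$
sends the subscheme $rc'$ to the reduced point $(x_0)_\tau$.

\begin{definition}\label{def:family}
A \emph{Frobenius family of level $q$} over $\tau$ is an irreducible
locally closed subvariety $T\subset\Hom(C_{\tau,q},X_\tau)$ that
contains $f_{\tau,q}$, whose members all agree with $f_{\tau,q}$ on
$rc'$, and that satisfies
\begin{equation}\label{eq:family-dimension}
 \dim T\geq q(d-n\varepsilon)-ng.
\end{equation}
It \emph{lies in} a closed subset of $X_\tau$ if all its members map
into that subset. A closed subset $Z\subset X$ is \emph{negligible} if
there are a model including $Z$ and an integer $q_0$ such that, for
every reduction $\tau$, no Frobenius family of level at least $q_0$
lies in $Z_\tau$.
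\end{definition}

Frobenius families exist for all $\tau$ and $q$. Indeed, by
\cite[II, Theorem~1.7]{Kol96}, the scheme of maps agreeing with
$f_{\tau,q}$ on $rc'$ has dimension at least
\[
 \chi\bigl(f_{\tau,q}^*T_{X_\tau}(-rc')\bigr)
 =qd+n(1-g-r)\geq q(d-n\varepsilon)-ng
\]
at $f_{\tau,q}$. Thus $X$ is not negligible.

\begin{proposition}[The subvariety]\label{prop:subvariety}
For every $0<\varepsilon<\min\{1,d/n\}$, there is a closed subvariety
$Y\subset X$ containing $f(C)$ such that, with $m=\dim Y$:
\begin{enumerate}
\item[(i)] $P\cdot\gamma>0$ for every nonzero nef class
 $P\in N^1(Y)_{\mathbb R}$;
\item[(ii)] for every ample Cartier divisor $H$ on $Y$, each point of
 $Y$ lies on a rational curve $R\subset Y$ with
 \[
  H\cdot R\leq\frac{m+1}{d-n\varepsilon}\,H\cdot\gamma.
 \]
\end{enumerate}
\end{proposition}

\begin{proof}
\proofheading{The choice of $Y$.}
The condition defining a negligible set persists when $\Lambda$ is
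enlarged, because a reduction of the larger ring restricts to one of
the smaller ring with the same fibers. A union of two negligible sets
is negligible, because $C_{\tau,q}\times T$ is irreducible.

Let $Y$ be a minimal non-negligible closed subset of $X$, with its
reduced structure. Then $Y$ is nonempty and irreducible. If
$f(c_1)\notin Y$ for some $c_1\in C$, the same holds in every reduction
of a suitable model. No Frobenius family would then lie in $Y_\tau$,
since each contains $f_{\tau,q}$. Hence $f(C)\subset Y$.

Every proper closed subset of $Y$ is negligible, and $Y$ is not. This
gives the following property.
\begin{enumerate}
\item[$(*)$] Let $W\subsetneq Y$ be closed. For every sufficiently
 large model, there are Frobenius families of arbitrarily high level,
 over reductions $\tau$ that may vary, which lie in $Y_\tau$ but not
 in $W_\tau$.
\end{enumerate}
We take the models large enough that each $Y_\tau$ is a variety of
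dimension $m$. Let $T$ be a Frobenius family of level $q$ lying in
$Y_\tau$, and let $H$ be a Cartier divisor on $Y$ included in the
model. Since $T$ is connected and contains $f_{\tau,q}$,
\begin{equation}\label{eq:family-degree}
 \deg u^*H_\tau=q\,H\cdot\gamma\qquad(u\in T).
\end{equation}

\proofheading{Positivity of $\gamma$.}
Let $H$ be an ample Cartier divisor on $Y$, and let $\mathfrak m$ be
the ideal of $x_0$ in $Y$. Suppose that
$0\ne\sigma\in H^0(Y,\mathfrak m^j\otimes\OO_Y(kH))$. Include $\sigma$
in the model as a section of this sheaf, and apply $(*)$ to its zero
locus. We obtain a member $u$ of a Frobenius family with
$u^*\sigma_\tau\ne0$. Since $u$ sends $rc'$ to the reduced point
$(x_0)_\tau$, this section vanishes at $c'$ to order at least
$jr\geq j\varepsilon q$. By \eqref{eq:family-degree},
\[
 j\leq k\,H\cdot\gamma/\varepsilon.
\]
Hence $H^0(Y,\OO_Y(kH))$ injects into
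$\OO_{Y,x_0}/\mathfrak m^{j_k+1}$, where
$j_k=\lfloor kH\cdot\gamma/\varepsilon\rfloor$. Comparing leading terms
as $k\to\infty$ gives
\begin{equation}\label{eq:volume-bound}
 H^m\leq\mult_{x_0}(Y)\,
 \Bigl(\frac{H\cdot\gamma}{\varepsilon}\Bigr)^m.
\end{equation}
By homogeneity and continuity, \eqref{eq:volume-bound} holds for all
nef real classes.

Now let $P$ be nef with $P\cdot\gamma=0$. By \eqref{eq:volume-bound},
$(H+tP)^m$ is bounded for $t\geq0$. It is at least
$mt\,P\cdot H^{m-1}$, so $P\cdot H^{m-1}=0$. Every integral curve
$\Gamma\subset Y$ is a component of a proper intersection of $m-1$
members of $|kH|$ for large $k$. Therefore
$0\leq P\cdot\Gamma\leq k^{m-1}P\cdot H^{m-1}=0$, and $P\equiv0$. This
proves (i).

\proofheading{Covering rational curves.}
Let $\lambda$ be the degree bound in (ii), and let $W\subset Y$ be the
union of the rational curves in $Y$ of $H$-degree at most $\lambda$. It
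is closed. Suppose that $W\ne Y$.

Choose a model including $Y$, $W$, and $H$, with $H_\Lambda$ relatively
ample. Consider the nonconstant maps from $\PP^1$ to fibers of
$Y_\Lambda$ that have degree at most $\lambda$ and do not map into
$W_\Lambda$. They form a $\Lambda$-scheme of finite type whose generic
fiber is empty. After localizing $\Lambda$, this scheme is empty. Thus,
in every reduction, a rational curve in $Y_\tau$ that is not contained
in $W_\tau$ has degree at least $\lfloor\lambda\rfloor+1$.

Take a family $T$ of high level $q$ as in $(*)$, and a member $u$ that
does not map into $W_\tau$. Put
\[
 b=\left\lfloor\frac{q(d-n\varepsilon)-(n+1)g}{m+1}\right\rfloor,
\]
and choose $b$ distinct points whose images under $u$ avoid $W_\tau$.
By \eqref{eq:family-dimension}, Lemma~\ref{lem:shatter} applies to $T$
in $Y_\tau$. Together with \eqref{eq:family-degree}, it gives
\[
 b\,(\lfloor\lambda\rfloor+1)\leq q\,H\cdot\gamma.
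\]
Letting $q\to\infty$ yields $\lfloor\lambda\rfloor+1\leq\lambda$, a
contradiction. Hence $W=Y$.
\end{proof}

\section{The extremal divisor and effective domination}
\label{sec:domination}

The subvariety $Y$ carries covering rational curves of small degree for
each polarization. We now choose a polarization that bounds every nef
divisor. Recall that a divisor class is pseudoeffective if it is a
limit of nonnegative combinations of effective Cartier divisors.

\subsection{Comparing nef divisors}
The following lemma is the divisorial form of the Morse-type inequality
for curve classes in \cite[\S5]{LX16}. We give the proof because $Y$
may be singular and the characteristic is arbitrary.

\begin{lemma}[The extremal divisor]\label{lem:extremal}
Let $Y$ be a projective variety of dimension $m\geq1$, and let
$\gamma\in N_1(Y)_{\mathbb R}$ be positive on every nonzero nef class.
There is a nef class $B$ with $B\cdot\gamma=1$ such that
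$m(P\cdot\gamma)B-P$ is pseudoeffective for every nef class $P$.
\end{lemma}

\begin{proof}
We use Siu's inequality \cite[Theorem~2.2.15]{Laz04}: if $D$ and $E$
are nef and $D^m>mD^{m-1}\cdot E$, then $D-E$ is pseudoeffective. It
holds in our generality. By approximation and scaling we may take $D$
and $E$ to be very ample effective divisors. Restricting $k$ times to
$E$ then gives
\[
 h^0\bigl(Y,k(D-E)\bigr)\geq h^0(Y,kD)-k\,h^0(E,kD|_E)
 =\frac{D^m-mD^{m-1}\cdot E}{m!}\,k^m+O(k^{m-1}).
\]

The nef classes of degree one on $\gamma$ form a compact set. Let $B$
maximize the top self-intersection on this set, so that $B^m>0$. For a
nef class $P$ and $t\geq0$, maximality gives
\[
 (B+tP)^m\leq(1+tP\cdot\gamma)^mB^m.
\]
Differentiating at $t=0$, we get
$B^{m-1}\cdot P\leq(P\cdot\gamma)B^m$. Siu's inequality therefore
applies to $D=tB$ and $E=P$ whenever $t>mP\cdot\gamma$. Let $t$ decrease
to $mP\cdot\gamma$.
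\end{proof}

Call $\alpha\in N_1(Y)_{\mathbb R}$ a \emph{covering class} if the
rational curves of class $\alpha$ have dense union in $Y$. No effective
divisor contains all these curves, so $\alpha$ is nonnegative on
pseudoeffective classes. Moreover, \eqref{eq:specialization} applies to
$\alpha$ at every point of $Y$.

\begin{lemma}[Small covering classes]\label{lem:covering}
Let $\kappa>(n+1)/d$. There is a closed subvariety $Y\subset X$
containing $f(C)$ such that every nonzero nef class $P$ on $Y$
satisfies $P\cdot\gamma>0$ and
\[
 P\cdot\alpha<\kappa\,P\cdot\gamma
\]
for some covering class $\alpha$, which may depend on $P$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ so small that
$\kappa_0:=(n+1)/(d-n\varepsilon)<\kappa$, and take $Y$ from
Proposition~\ref{prop:subvariety}. Since $P\cdot\gamma>0$, there is a
rational class $H$ such that $H-P$ is ample and
$\kappa_0H\cdot\gamma<\kappa P\cdot\gamma$. By
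Proposition~\ref{prop:subvariety}(ii), applied to a multiple of $H$,
the rational curves of $H$-degree at most $\kappa_0H\cdot\gamma$ cover
$Y$. They have finitely many classes, so one of these is a covering
class $\alpha$. Then
$P\cdot\alpha\leq H\cdot\alpha<\kappa P\cdot\gamma$.
\end{proof}

\subsection{The effective decompositions}
A curve class that is positive on every nonzero nef class lies in the
interior of $\NE(Y)$, hence in the convex cone generated by integral
curves. If the class is rational, it is therefore represented by an
effective $\mathbb Q$-cycle. By the projection formula, a numerical
equivalence on $Y$ remains one on $X$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\proofheading{A fixed coefficient.}
Fix a rational number $0<\mu<d/(n(n+1))$, and put $\kappa=1/(n\mu)$.
Take $Y$ from Lemma~\ref{lem:covering}, of dimension $m\leq n$, and
take $B$ from Lemma~\ref{lem:extremal}. There is a covering class
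$\alpha$ with $B\cdot\alpha<\kappa$. For every nonzero nef class $P$ on
$Y$, the class $m(P\cdot\gamma)B-P$ is nonnegative on $\alpha$, so
\[
 \mu\,P\cdot\alpha\leq\mu m\,(P\cdot\gamma)(B\cdot\alpha)
 <P\cdot\gamma.
\]
Thus $\gamma-\mu\alpha$ is represented by an effective
$\mathbb Q$-cycle $Q$. Given $x\in f(C)$, write $\alpha\equiv R+Z$ as
in \eqref{eq:specialization}, with $x\in R$. Then
\[
 \gamma\equiv\mu R+(Q+\mu Z)
\]
is a decomposition of the required form.

\proofheading{The anticanonical degree.}
Suppose that $X$ is smooth. We argue as in \cite[Corollary~6.2]{GX26}.
If $-K_X\cdot R\geq n+2$, then two-point bend-and-break
\cite[Proposition~3.2]{Deb01} gives $R\equiv R'+Z'$, where $R'$ is a
rational curve through $x$ and $Z'$ is a nonzero effective cycle.
Replace $R$ by $R'$, and add $\mu Z'$ to the remainder. The degree with
respect to an ample divisor drops, so finitely many replacements lead
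to $-K_X\cdot R\leq n+1$.

\proofheading{Independence of the coefficient.}
Apply the above to rational numbers $\mu_j$ increasing to $d/(n(n+1))$.
For an ample divisor $H$ on $X$, the resulting curves through $x$ have
$H$-degree at most $H\cdot\gamma/\mu_1$. Infinitely many of them
therefore have the same class. Let $R_x$ be one of these. The
decomposition holds with $R_x$ for infinitely many $\mu_j$, hence for
every positive rational $\mu<d/(n(n+1))$. Intersecting with a nef
divisor and passing to the limit gives the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:several}]
Take $Y$ from Lemma~\ref{lem:covering} with $\kappa=1/\mu$. Let
$\mathcal K$ be the convex hull of the covering classes of $Y$. If
$\gamma-\mu\mathcal K$ missed the interior of $\NE(Y)$, separation of
convex sets would give a nonzero nef class $P$ with
$P\cdot(\gamma-\mu\alpha)\leq0$ for every covering class $\alpha$. This
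contradicts Lemma~\ref{lem:covering}. Hence there are covering classes
$\alpha_i$ and positive numbers $\mu_i$ with sum $\mu$ such that
$\gamma-\sum_i\mu_i\alpha_i$ is interior. By openness we can take the
$\mu_i$ rational, and the difference is then represented by an
effective $\mathbb Q$-cycle.

The nonnegative tuples $(t_i)$ with
$\sum_it_i\alpha_i\equiv\sum_i\mu_i\alpha_i$ on $X$ form a rational
polytope. The sum $\sum_it_i$ attains its maximum at a vertex, which
has at most $\rho(X)$ nonzero coordinates. Replace $(\mu_i)$ by this
vertex, scaled down to have sum $\mu$. The remainder stays effective.
Finally, apply \eqref{eq:specialization} to each $\alpha_i$ at $x$.
\end{proof}

\section{Double covers of toric varieties}\label{sec:example}

A curve meeting the torus of a toric variety determines a list of
lattice vectors with sum zero. We first describe a lattice in which a
linear inequality forces such a list to contain many vectors of a
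special kind. We then realize that inequality as negativity of the
canonical degree on a double cover. In this section the ground field
is~$\mathbb C$.

\subsection{Relations in a lattice}
Let $\ell$ be a positive even integer and $b$ a positive multiple of
$4$. Write the coordinates of $\mathbb R^{2b\ell}$ as $a_{jt}$ and
$\eta_{jt}$, where $1\leq j\leq b$ and $1\leq t\leq\ell$. Put
$\sigma_j=\sum_ta_{jt}$ and $\eta_j=(\eta_{j1},\ldots,\eta_{j\ell})$,
and define
\[
 N=\{v\in\mathbb Z^{2b\ell}:\eta_{jt}\equiv\sigma_j\pmod2
 \text{ for all }j,t\}.
\]
This is the lattice of one-parameter subgroups for \eqref{eq:model}:
$a_{jt}$ is the order of $z_{jt}$, and $\eta_{jt}$ is the order of
$x_{jt}/y_{jt}$.

For $\xi\in\{\pm1\}^\ell$, let $v_{j,t,\xi}$ have $a_{jt}=1$,
$\eta_j=\xi$, and all other coordinates zero. We call these
$2^\ell b\ell$ vectors \emph{elementary}. Let $v_\infty$ have all
$a_{jt}=-1$ and all $\eta_{jt}=0$. The elementary vectors and
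$v_\infty$ are primitive elements of $N$, and
\begin{equation}\label{eq:relation}
 2^\ell v_\infty+\sum_{j,t,\xi}v_{j,t,\xi}=0.
\end{equation}
Define a convex function by
\[
 h=\max_{j,t}\Bigl\{0,\ -a_{jt},\
 \frac{\eta_{jt}-\sigma_j}{\ell},\
 \frac{-\eta_{jt}-\sigma_j}{\ell}\Bigr\}.
\]
It takes values in $\frac1\ell\mathbb Z_{\geq0}$ on $N$. It vanishes on
the elementary vectors, and $h(v_\infty)=1$.

\begin{lemma}[Many elementary vectors]\label{lem:lattice}
Let $w_1,\ldots,w_r$ be nonzero elements of $N$, with repetitions
allowed, such that
\[
 \sum_iw_i=0,\qquad r>\frac{3b\ell}4\sum_ih(w_i).
\]
Then $w_i$ is elementary for at least $b\ell/4$ indices $i$.
\end{lemma}

\begin{proof}
Put $\bar a_{jt}=a_{jt}+h$ and $\omega=h+\sum_{j,t}\bar a_{jt}$. The
definition of $h$ gives
\begin{equation}\label{eq:slack}
 \bar a_{jt}\geq0,\qquad
 |\eta_{jt}|\leq\sigma_j+\ell h=\sum_{t'}\bar a_{jt'}.
\end{equation}
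The function $\omega$ equals $1$ on $v_\infty$ and on the elementary
vectors. We claim that it is at least $2$ on every other nonzero
$v\in N$.

If $h(v)$ is not an integer, each $\bar a_{jt}(v)$ is a positive
multiple of $1/\ell$, so $\omega(v)\geq b\geq4$. Suppose that $h(v)$ is
an integer and $\omega(v)<2$. If all the $\bar a_{jt}(v)$ vanish, then
\eqref{eq:slack} gives $v=h(v)v_\infty$, and so $v=v_\infty$. Otherwise
$h(v)=0$, one coordinate $a_{jt}$ equals $1$, and the other
$a$-coordinates vanish. Then \eqref{eq:slack} gives $\eta_{j'}=0$ for
$j'\ne j$. The entries of $\eta_j$ are odd and have absolute value at
most $1$. Thus $v$ is elementary, which proves the claim.

Put $\delta=\sum_ih(w_i)\geq0$. Since the $w_i$ have sum zero,
\begin{equation}\label{eq:sums}
 \sum_i\bar a_{jt}(w_i)=\delta\quad\text{for all }j,t,\qquad
 \sum_i\omega(w_i)=(b\ell+1)\delta.
\end{equation}
Let $r_1$ be the number of elementary terms. At most $\delta$ terms
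equal $v_\infty$, so the claim gives
$2r\leq(b\ell+1)\delta+\delta+r_1$. By the hypothesis on $r$ and the
inequality $b\ell\geq8$,
\[
 r_1>\Bigl(\frac{b\ell}2-2\Bigr)\delta\geq\frac{b\ell}4\,\delta.
\]
In particular some $w_i$ is elementary. One of its values
$\bar a_{jt}(w_i)$ equals $1$, so \eqref{eq:slack} and \eqref{eq:sums}
give $\delta\geq1$. The lemma follows.
\end{proof}

The next functions single out a small set of elementary vectors. For a
nonempty subset $I\subset\{1,\ldots,b\}\times\{\pm1\}^\ell$, put
\[
 \varphi_I=\max_{(j,\xi)\in I}
 \Bigl\{0,\ \langle\xi,\eta_j\rangle-\frac\ell2\,\sigma_j\Bigr\}.
\]
The point is that the value at $v_\infty$ does not grow with $I$.

\begin{lemma}[Separating functions]\label{lem:separating}
One has $\varphi_I(v_\infty)=\ell^2/2$, and
$\varphi_I(v_{j,t,\xi})=\ell/2$ whenever $(j,\xi)\in I$. Moreover,
\[
 \sum_{j,t,\xi}\varphi_I(v_{j,t,\xi})
 \leq2^\ell\,\frac{\ell^2}2\,|I|\exp(-\ell/8).
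\]
\end{lemma}

\begin{proof}
The linear form indexed by $(j,\xi)$ takes the value $\ell^2/2$ at
$v_\infty$. It vanishes at $v_{j',t,\xi'}$ for $j'\ne j$, and it equals
$\langle\xi,\xi'\rangle-\ell/2\leq\ell/2$ at $v_{j,t,\xi'}$. This gives
the first two assertions. For fixed $\xi$, the proportion of sign
vectors $\xi'$ with $\langle\xi,\xi'\rangle>\ell/2$ is at most
\[
 2^{-\ell}\sum_{\xi'}
 \exp\Bigl(\frac{\langle\xi,\xi'\rangle}2-\frac\ell4\Bigr)
 =\exp(-\ell/4)\cosh(1/2)^\ell\leq\exp(-\ell/8).
\]
Hence $\varphi_I$ is nonzero on at most
$|I|\,\ell\,2^\ell\exp(-\ell/8)$ elementary vectors, and its value on
each is at most $\ell/2$.
\end{proof}

\subsection{The variety and the curve}
Choose a smooth projective toric variety $V$ with lattice $N$ such that
$h$ and all the $\varphi_I$ are linear on the cones of its fan, and such
that $v_\infty$ and the elementary vectors generate rays. To obtain it,
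start from a projective fan on whose cones these finitely many convex
functions are linear. Then take star subdivisions, first at the given
vectors and then to resolve the singularities \cite[\S11.1]{CLS11}.

Let $D_v$ be the boundary divisor of a primitive ray generator $v$, so
that $-K_V=\sum_vD_v$. Suppose that $\psi$ is a maximum of finitely many
integral linear forms on $N$ and is linear on the cones of the fan.
Then $D(\psi)=\sum_v\psi(v)D_v$ is base point free
\cite[\S6.1]{CLS11}. This applies to $\varphi_I$. Since $4$ divides
$b$, it also applies to $\frac{3b\ell}4h$. Put
\[
 M=D\Bigl(\frac{3b\ell}4\,h\Bigr).
\]
The divisor $M$ is effective and nonzero. By Bertini's theorem, a
general member of $|2M|$ is smooth and nonempty. The associated double
cover $\pi:X\to V$ is thus a smooth connected projective variety of
dimension $2b\ell$, and
\begin{equation}\label{eq:canonical}
 -K_X=\pi^*\sum_v\Bigl(1-\frac{3b\ell}4\,h(v)\Bigr)D_v.
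\end{equation}
The divisors $P_I=\pi^*D(\varphi_I)$ are nef.

\begin{proposition}[The degree estimates]\label{prop:example}
There are a morphism $f:C\to X$ from a smooth connected projective
curve, with $d=-K_X\cdot f_*[C]>0$, and a point $x\in f(C)$ such that:
\begin{enumerate}
\item[(i)] for every nonempty $I$,
 \[
  0<\frac{P_I\cdot f_*[C]}d
  \leq\frac{2\ell}b\bigl(1+|I|\exp(-\ell/8)\bigr);
 \]
\item[(ii)] for any rational curves $R_1,\ldots,R_s$ through $x$, there
 is a nonempty $I$ with $|I|\leq sb\ell/4$ and
 $P_I\cdot R_i\geq b\ell^2/8$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a very general point $x\in X$. Then $\pi(x)$ lies in the torus
$N\otimes\mathbb C^\times$, and every rational curve through $x$ is free
\cite[II, Theorem~3.11]{Kol96}. In particular, every such curve has
positive anticanonical degree.

\proofheading{The curve $C$.}
Let $w_1,w_2,\ldots$ list each elementary vector once and $v_\infty$
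exactly $2^\ell$ times. Choose distinct numbers $\zeta_i\in\mathbb C$.
The map to the torus
\[
 z\longmapsto\pi(x)\cdot\prod_i\bigl(w_i\otimes(z-\zeta_i)\bigr)
\]
extends to a morphism $f_0:\PP^1\to V$. By \eqref{eq:relation},
$f_0(\infty)=\pi(x)$. At $\zeta_i$, the map $f_0$ meets $D_{w_i}$
transversally and meets no other boundary divisor. It meets the
boundary nowhere else. Hence
\[
 -\deg f_0^*(K_V+M)=2^\ell\Bigl(b\ell+1-\frac{3b\ell}4\Bigr)
 >2^\ell\,\frac{b\ell}4.
\]
Lemma~\ref{lem:separating} gives
\[
 0<\deg f_0^*D(\varphi_I)
 \leq2^\ell\,\frac{\ell^2}2\bigl(1+|I|\exp(-\ell/8)\bigr).
\]
Let $C$ be the normalization of an irreducible component of
$\PP^1\times_VX$ containing $(\infty,x)$, and let $f:C\to X$ be the
induced map. Since $\pi$ is finite and flat, $C\to\PP^1$ is finite and
surjective. Both degrees above are multiplied by $\deg(C\to\PP^1)$, so
(i) follows.

\proofheading{Rational curves through $x$.}
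Let $R$ be a rational curve through $x$. Its image meets the torus, so
the integers $\beta_v=D_v\cdot\pi_*R$ are nonnegative. The divisors of
characters have degree zero, so $\sum_v\beta_vv=0$. By
\eqref{eq:canonical}, the inequality $-K_X\cdot R>0$ reads
\[
 \sum_v\beta_v>\frac{3b\ell}4\sum_v\beta_vh(v).
\]
Thus Lemma~\ref{lem:lattice} applies to the list in which each $v$
occurs $\beta_v$ times.

For each $R_i$, select $b\ell/4$ elementary terms $v_{j,t,\xi}$ of its
list. Let $I$ consist of all the pairs $(j,\xi)$ so obtained. Then
$|I|\leq sb\ell/4$. The function $\varphi_I$ is nonnegative, and it
equals $\ell/2$ on each selected term. Hence
$P_I\cdot R_i\geq(b\ell/4)(\ell/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\ell$ be the least even integer with $\ell\geq8\log(ns)$. Since
$ns\geq2$,
\[
 \ell\leq8\log(ns)+2\leq11\log(ns).
\]
If $n<8\ell$, then $n^2/(3200\log(ns))<n+1$. In this case a line in
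$\PP^n$ is an example, with $P$ a hyperplane.

Otherwise put $b=4\lfloor n/(8\ell)\rfloor$, so that $2b\ell\leq n$ and
$b\geq n/(4\ell)$. Apply Proposition~\ref{prop:example}. The set $I$ in
(ii) satisfies
\[
 |I|\exp(-\ell/8)\leq\frac{sb\ell}{4ns}\leq\frac18.
\]
By (i), $P_I\cdot f_*[C]/d\leq9\ell/(4b)$. Therefore
\[
 \frac{d\,(P_I\cdot R_i)}{P_I\cdot f_*[C]}
 \geq\frac{b\ell^2}8\cdot\frac{4b}{9\ell}
 =\frac{b^2\ell}{18}
 \geq\frac{n^2}{288\,\ell}
 \geq\frac{n^2}{3200\log(ns)}.
\]
To reach dimension $n$, take the product of $X$ with an abelian variety
of dimension $n-2b\ell$, and place $C$ in $X\times\{0\}$. Every
rational curve through $(x,0)$ lies in $X\times\{0\}$, and all the
degrees are unchanged.
\end{proof}

\section{The optimal constant for surfaces}\label{sec:surfaces}

In dimension two, a ruling of least degree on the given curve provides
the rational curves. The resulting constant is attained by the diagonal
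of $\PP^1\times\PP^1$.

\begin{proposition}[Surfaces]\label{prop:surfaces}
If $X$ is a smooth projective surface, Theorem~\ref{thm:main} holds
with $4$ in place of $n(n+1)$. In particular, $c_2=4$.
\end{proposition}

\begin{proof}
By scaling, we may replace $f_*[C]$ by the integral curve
$\Gamma=f(C)$, so that $d=-K_X\cdot\Gamma$. If $\Gamma^2\leq0$,
adjunction shows that $\Gamma$ is a smooth rational curve with
$d\leq2$, and we take $R_x=\Gamma$. If $X=\PP^2$, we take a line.

In the remaining cases $\Gamma$ is nef and big, so $K_X$ is not
pseudoeffective. By the classification of surfaces, $X$ has a morphism
to a curve with general fiber $F\simeq\PP^1$. Choose one for which
$a=\Gamma\cdot F$ is least; note that $a>0$. It suffices to prove that
\[
 D=\Gamma-\frac d4F
\]
is pseudoeffective. Indeed, $\Gamma-\mu F$ is then big for $0<\mu<d/4$,
and we can take for $R_x$ a fiber component through $x$. Such a
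component has $-K_X\cdot R_x\leq2$.

By the Hodge index theorem and Riemann--Roch, a class with nonnegative
square and positive degree on some nef class is pseudoeffective. Since
$D\cdot F=a>0$, we are done whenever $D^2=\Gamma^2-ad/2$ is nonnegative.

\proofheading{A minimal ruled model.}
In a reducible fiber the $(-1)$-curves have total multiplicity at least
two, because $K_X\cdot F=-2$ and the other components have nonnegative
canonical degree. One of them therefore has degree at most $a/2$ on
$\Gamma$. Contract it and repeat. We obtain a morphism $X\to S$ to a
$\PP^1$-bundle such that the multiplicities $m_1,m_2,\ldots$ of the
successive images of $\Gamma$ at the centers are at most $a/2$. Write
the image of $\Gamma$ as $\Gamma_S\equiv-\frac a2K_S+tF$. Then
\[
 \Gamma^2=\frac{a^2}4K_S^2+2at-\sum_{i\geq1}m_i^2,\qquad
 d=\frac a2K_S^2+2t-\sum_{i\geq1}m_i,
\]
and hence
\[
 D^2=at+\sum_{i\geq1}m_i\Bigl(\frac a2-m_i\Bigr).
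\]
This settles the case $t\geq0$.

\proofheading{A plane model.}
Suppose that $t<0$. Then $-K_S$ is a positive combination of the
nonproportional nef classes $\Gamma_S$ and $F$, so it is ample. Thus $S$
is $\PP^1\times\PP^1$ or the blowup of $\PP^2$ at a point. In the first
case the other ruling has degree $a+t<a$ on $\Gamma$, contrary to our
choice. In the second case the exceptional curve has degree
$m_0=a/2+t<a/2$ on $\Gamma_S$. With respect to $X\to\PP^2$, write
\[
 \Gamma\equiv eH-\sum_{i\geq0}m_iE_i,\qquad F\equiv H-E_0,
\]
where $H$ is the pullback of a line and the $E_i$ are the total
transforms of the exceptional curves. Then $a=e-m_0$, so $3m_0<e$. The
lines through any center in $\PP^2$ define a ruling of $X$, and
multiplicities do not increase at infinitely near points. The
minimality of $a$ therefore gives $m_i\leq m_0$ for all $i$. Put
$\bar m=\sum_{i\geq0}m_i$, so that $d=3e-\bar m$.

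If $\bar m\geq e$, then
\[
 D^2\geq e^2-m_0\bar m-\tfrac12(e-m_0)(3e-\bar m)
 =\tfrac12(\bar m-e)(e-3m_0)\geq0.
\]
If $\bar m<e$, write
\[
 D\equiv\Bigl(\frac{e+\bar m}4H-\sum_{i\geq1}m_iE_i\Bigr)
 +\Bigl(\frac d4-m_0\Bigr)E_0.
\]
The second summand is effective, since $d/4>e/2>m_0$. The first has
positive degree on $H$, and its square is nonnegative because
\[
 \sum_{i\geq1}m_i^2\leq m_0(\bar m-m_0)\leq\frac{\bar m^2}4
 \leq\Bigl(\frac{e+\bar m}4\Bigr)^2.
\]
Hence $D$ is pseudoeffective in every case.
\end{proof}

\end{document}
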